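# Generators and relations for the integral cohomology of regular semisimple Hessenberg varieties in every degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ayzenberg, Masuda and Sato presented the second integral cohomology group of a connected regular semisimple Hessenberg variety by generators that are permuted by the dot action. We give such a presentation in every degree and for every Hessenberg function $h$, with the least possible number of module generators. We also give a $\mathbb Z$-basis among the generators, formulas for the generators as GKM classes, and a formula for their products. The main step is that every cohomology class has a unique equivariant lift whose degree in the $j$-th variable is at most $h(j)-j$ for all $j$. A version of this holds for every smooth projective GKM variety whose weights are roots of type A.

## 1. Introduction

Let $h\colon[n]\to[n]$ be a Hessenberg function: $h$ is nondecreasing and $h(j)\ge j$. Let $S$ be a diagonal matrix with distinct eigenvalues, and put
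$$X_h=\{V_\bullet\in \mathrm{Fl}(\mathbb C^n): SV_j\subset V_{h(j)}\text{ for all }j\}.$$
Write $d_j=h(j)-j$ and $d=(d_1,\dots,d_n)$. The variety $X_h$ is smooth and projective, of pure dimension $N=\sum_j d_j$ [DPS]. An *edge* is a pair $\{j,i\}$ with $j<i\le h(j)$, and $E(h)$ is the set of edges.

The torus $T=(\mathbb C^*)^n$ acts on $X_h$ with fixed set $\mathfrak S_n$. A class $g\in H_T^*(X_h;\mathbb Z)$ is determined by its values $g(w)\in\mathbb Z[t_1,\dots,t_n]$. Write
$$g(w)=G_w(t_{w(1)},\dots,t_{w(n)}).$$
GKM theory [GKM, Tym] then identifies $H_T^*(X_h;\mathbb Z)$ with the ring of families $(G_w)_{w\in\mathfrak S_n}$ in $\mathbb Z[z_1,\dots,z_n]$ such that
$$G_w\equiv G_{w\cdot(i\,j)}\pmod{z_i-z_j}\qquad\text{for all }w\text{ and all }\{i,j\}\in E(h).\tag{1}$$
Tymoczko's dot action is $(\sigma G)_w=G_{\sigma^{-1}w}$. The constant family $z_j$ is the class $x_j=c_1^T(V_j/V_{j-1})$. Ordinary cohomology is the quotient by $(t_1,\dots,t_n)$, and $\bar G$ denotes the image of $G$ in it.

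### Previous results

Ayzenberg, Masuda and Sato [AMS, Theorem 5.1] presented $H^2(X_h;\mathbb Z)$, for connected $X_h$, by generators permuted by $\mathfrak S_n$ and explicit relations. If $r\ge2$ and $h(j)\ge j+r$ for all $j\le n-r$, they also determined $H^{2m}(X_h;\mathbb Z)$ for $m\le r$ [AMS, Theorem 6.1]. The other known results are of three kinds.

* **Special $h$.** Ring presentations are classical for the flag variety and the permutohedral variety, and are known for $h=(h(1),n,\dots,n)$ [AHM]. Masuda and Sato [MS] determined when $H^2$ generates the ring. For $h(j)=\min(j+r,n)$, Kiem and Lee [KL] computed the representation $H^{2r+2}$, one degree beyond [AMS]. Explicit decompositions into permutation modules over $\mathbb C$ are known for the permutohedral variety [CHL1] and for lollipop graphs [CP]; see also [HPT].
* **Bases for all $h$.** Cho, Hong and Lee [CHL1, CHL2] studied the Białynicki-Birula basis, selected module generators over $\mathbb C$ from it, and decomposed $H^2(X_h;\mathbb C)$. Their general formula for the dot action involves classes of auxiliary subvarieties, which it does not expand in the basis.
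* **Characters for all $h$.** The character of $H^*(X_h;\mathbb C)$ is given by a chromatic quasisymmetric function [BC, GP1]. Hikita [Hik] proved that the total cohomology is a sum of Young permutation modules $M^\lambda$. A recent preprint [OAI] proves this in each degree. These are abstract isomorphisms over $\mathbb C$.

To my knowledge, no explicit presentation of $H^{2m}(X_h)$ with its dot action was known for all $h$ for any $m\ge2$, even over $\mathbb C$.

### New results

Put
$$B=\{a\in\mathbb Z^n:0\le a_j\le d_j\text{ for all }j\},\qquad B_m=\{a\in B:|a|=m\},$$
where $|a|=\sum_j a_j$. Let $U_h$ be the group of families satisfying (1) and
$$\deg_{z_j}G_w\le d_j\qquad\text{for all }w\text{ and }j.$$
It is a graded $\mathfrak S_n$-submodule of $H_T^*(X_h;\mathbb Z)$.

**Theorem A.** *For every $h$, multiplication $\mathbb Z[t_1,\dots,t_n]\otimes U_h\to H_T^*(X_h;\mathbb Z)$ is an isomorphism. Hence $G\mapsto\bar G$ is an isomorphism of graded $\mathbb Z[\mathfrak S_n]$-modules $U_h\to H^*(X_h;\mathbb Z)$.*

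Let $w\in\mathfrak S_n$ and $a\in B_m$. By Theorem A and Poincaré duality, there is a unique class $\gamma(w,a)\in H^{2m}(X_h;\mathbb Z)$ with
$$\int_{X_h}\gamma(w,a)\,\bar G=(-1)^{N-m}\,[z^{d-a}]G_w\qquad\text{for all }G\in U_h.\tag{2}$$
Square brackets denote extraction of a coefficient. An *$\{i,j\}$-string* is a nonempty subset of $B$ obtained by prescribing $a_i+a_j$ and all $a_k$ with $k\ne i,j$.

**Theorem B.** *Let $h$ and $m$ be arbitrary.*

1. *The abelian group $H^{2m}(X_h;\mathbb Z)$ is generated by the classes $\gamma(w,a)$ with $w\in\mathfrak S_n$ and $a\in B_m$. A complete set of relations is*
$$\sum_{a\in C}\gamma(w,a)=\sum_{a\in C}\gamma(w\cdot(i\,j),a),$$
*where $w\in\mathfrak S_n$, $\{i,j\}\in E(h)$, and $C\subset B_m$ is an $\{i,j\}$-string.*
2. *The dot action is $\sigma\cdot\gamma(w,a)=\gamma(\sigma w,a)$. The classes $\gamma(\mathrm{id},a)$, $a\in B_m$, form a generating set of the $\mathbb Z[\mathfrak S_n]$-module of least possible size.*
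3. *Put $a(w)_j=\#\{i:j<i\le h(j),\ w(i)<w(j)\}$. The classes $\gamma(w,a(w))$, $w\in\mathfrak S_n$, form a $\mathbb Z$-basis of $H^*(X_h;\mathbb Z)$.*

Theorem 5.1 below gives a finite formula for a GKM representative of each generator. It also expands any GKM class, and hence any product of generators, in the generators. So the ring structure is determined as well.

**Corollary C.**

1. *The monomials $x^a$, $a\in B$, form a $\mathbb Z$-basis of $H^*(X_h;\mathbb Z)^{\mathfrak S_n}$.*
2. *The rule $\gamma(w,a)\mapsto\gamma(w,d-a)$ defines an isomorphism of $\mathbb Z[\mathfrak S_n]$-modules $H^{2m}(X_h;\mathbb Z)\cong H^{2N-2m}(X_h;\mathbb Z)$.*

Over $\mathbb Q$, part 1 follows from [AHHM, HHMPT], and an isomorphism as in part 2 follows from the hard Lefschetz theorem.

Finally, we determine the module at every prime. Define integers $c_{\lambda,m}$ by the identity
$$[H^{2m}(X_h;\mathbb C)]=\sum_{\lambda\vdash n}c_{\lambda,m}[M^\lambda_{\mathbb C}]$$
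in the representation ring.

**Theorem D.** *For every prime $p$ there is an isomorphism of $\mathbb Z_p[\mathfrak S_n]$-modules*
$$H^{2m}(X_h;\mathbb Z_p)\oplus\bigoplus_{c_{\lambda,m}<0}(M^\lambda_{\mathbb Z_p})^{\oplus(-c_{\lambda,m})}\;\cong\;\bigoplus_{c_{\lambda,m}>0}(M^\lambda_{\mathbb Z_p})^{\oplus c_{\lambda,m}}.$$

According to [OAI], all $c_{\lambda,m}$ are nonnegative. Given this, $H^{2m}(X_h)$ is a sum of Young permutation modules over every $\mathbb Z_p$ and over every field. Nothing else in this paper depends on [OAI]. We do not construct a permutation basis over $\mathbb Z$, and we do not claim that the relations in Theorem B are minimal.

## 2. Varieties of type A

Let $X$ be a smooth projective complex variety of pure dimension $N$, possibly disconnected. Let $T=(\mathbb C^*)^n$ act algebraically on $X$ with finitely many fixed points. We say that $X$ is *of type A* if, at each fixed point, every tangent weight has the form $t_l-t_k$ with $k\ne l$, and no two tangent weights agree up to sign.

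Every smooth, pure-dimensional, $T$-stable closed subvariety of a partial flag variety of $\mathbb C^n$ is of type A. Examples are $X_h$, smooth Schubert varieties, and the generalized Hessenberg varieties of [KL]. Sections 2–5 apply to any $X$ of type A.

Write *$k\to l$ at $v$* if $t_l-t_k$ is a tangent weight at $v\in X^T$. In this case the component through $v$ of the fixed locus of the subtorus $\ker(t_l-t_k)$ is a projective line. Call its other fixed point $v^{kl}$. Then $l\to k$ at $v^{kl}$. Put
$$O_k(v)=\{l:k\to l\text{ at }v\},\qquad o_k(v)=|O_k(v)|,\qquad \mathrm{eu}(v)=\prod_{k\to l\text{ at }v}(t_l-t_k).$$
Let $\lambda_k$ be the $k$-th coordinate one-parameter subgroup of $T$. The $\lambda_k$-negative weights at $v$ are exactly the $t_l-t_k$ with $l\in O_k(v)$.

Let $R$ be $\mathbb Z$ or a field. Write $R[t]=R[t_1,\dots,t_n]$ and $\mathcal H=H_T^*(X;R)$. Since $X$ has an affine paving [BB], $\mathcal H$ is free over $R[t]$ of rank $|X^T|$, and $\mathcal H/(t)\mathcal H=H^*(X;R)$. The next lemma is standard. We include the argument because we need it for all these coefficient rings.

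**Lemma 2.1.** *Let $\lambda$ be a one-parameter subgroup of $T$. The components $F_1,F_2,\dots$ of $X^\lambda$ can be numbered so that the following hold.*

*(a) If $v\in F_i$, $k\to l$ at $v$, and $t_l-t_k$ is $\lambda$-negative, then $v^{kl}\in F_j$ for some $j<i$.*

*(b) Let $N_i^-$ be the $\lambda$-negative normal bundle of $F_i$. For every $f\in H_T^*(F_i;R)$ there is $g\in\mathcal H$ with $g|_{F_j}=0$ for $j<i$ and $g|_{F_i}=f\,e_T(N_i^-)$.*

*Moreover, restriction to $X^T$ identifies $\mathcal H$ with the ring of maps $g\colon X^T\to R[t]$ such that*
$$g(v)\equiv g(v^{kl})\pmod{t_k-t_l}\qquad\text{whenever }k\to l\text{ at }v.\tag{3}$$

*Proof.* Let $X_i^+=\{x:\lim_{c\to0}\lambda(c)x\in F_i\}$. By [BB] this is an affine bundle over $F_i$, its normal bundle along $F_i$ is $N_i^-$, and the numbering can be chosen so that each $X_{\le i}=X_1^+\cup\dots\cup X_i^+$ is open.

In (a), let $v^{kl}\in F_j$. The line through $v$ and $v^{kl}$, with $v$ removed, lies in $X_j^+$. Since $X_{\le i}$ is open, $j\le i$. The line is not tangent to $X_i^+$ at $v$, so $j\ne i$.

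Each $F_i$ has an affine paving. By parity, the Gysin sequences are therefore short exact:
$$0\to H_T^{*-2\operatorname{rk}N_i^-}(F_i)\to H_T^*(X_{\le i})\to H_T^*(X_{\le i-1})\to0.$$
The first map followed by restriction to $F_i$ is multiplication by $e_T(N_i^-)$. This proves (b).

Now take $\lambda$ generic, so that each $F_i$ is a point. The sequences show that restriction to $X^T$ is injective. Restricting to the subtori $\ker(t_l-t_k)$ gives (3). Conversely, let $g$ satisfy (3) and vanish at $F_1,\dots,F_{i-1}$. By (a), $g(F_i)$ is divisible by each negative weight at $F_i$. These are pairwise non-associate primes of $R[t]$, so their product divides $g(F_i)$. By (b), subtracting a class makes $g$ vanish at $F_i$ too. Induction finishes the proof. ∎

For $g\in\mathcal H$ put
$$\nu_k(g)=\max_{v\in X^T}\bigl(\deg_{t_k}g(v)-o_k(v)\bigr),$$
with $\deg0=-\infty$. A coefficient such as $[t_k^r]f$ is a polynomial in the remaining variables, and is zero if $r<0$.

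**Lemma 2.2.** *Suppose $k\to l$ at $v$, and let $v'=v^{kl}$.*

*(a) We have $o_j(v)=o_j(v')$ for $j\ne k,l$, and $o_k(v)+o_l(v)=o_k(v')+o_l(v')$.*

*(b) If $g\in\mathcal H$, $c\ge0$, $\nu_k(g)\le0$ and $\nu_l(g)\le c$, then*
$$[t_k^{o_k(v)}t_l^{o_l(v)+c}]\,g(v)=[t_k^{o_k(v')}t_l^{o_l(v')+c}]\,g(v').$$

*Proof.* For $j\ne k,l$, the subgroup $\lambda_j$ fixes the line through $v$ and $v'$ pointwise. So it has the same number of negative weights at both points. Since $\sum_jo_j=N$ at both points, (a) follows.

For (b), put $t_k=t_l=s$, so that $g(v)$ and $g(v')$ become equal by (3). By (a) and the degree bounds, the two sides of the claim are their coefficients of $s^{o_k(v)+o_l(v)+c}$. ∎

## 3. The canonical lift

Define the graded $R$-module
$$U=U(X;R)=\{g\in\mathcal H:\nu_k(g)\le0\text{ for all }k\}.$$

**Theorem 3.1.** *Multiplication $R[t]\otimes_RU\to\mathcal H$ is an isomorphism. In particular, $U\to H^*(X;R)$ is an isomorphism.*

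We treat one variable at a time. Fix $k$, and number the components $F_i$ of $X^{\lambda_k}$ as in Lemma 2.1. Let $T'$ be the product of the other $n-1$ factors of $T$. Each $F_i$ is a $T'$-variety of type A, whose tangent weights are those not involving $t_k$. We have
$$H_T^*(F_i)=H_{T'}^*(F_i)[t_k].$$
Restriction to fixed points is injective for $F_i$, so degrees and leading coefficients in $t_k$ can be read off at the fixed points.

The function $o_k$ is constant on $F_i^T$, equal to $\delta_i=\operatorname{rk}N_i^-$. The class $E_i=(-1)^{\delta_i}e_T(N_i^-)$ has value $\prod_{l\in O_k(v)}(t_k-t_l)$ at $v$. It is therefore monic of degree $\delta_i$ in $t_k$.

**Lemma 3.2.**

*(a) Every nonzero $g\in\mathcal H$ has $\nu_k(g)\ge0$.*

*(b) Every $g\in\mathcal H$ has a unique finite expansion $g=\sum_{r\ge0}t_k^rg_r$ with $g_r\in\mathcal H$ and $\nu_k(g_r)\le0$.*

*Proof.* (a) Choose $v\in F_i^T$ with $g(v)\ne0$ and $i$ minimal. By Lemma 2.1(a) and (3), $\prod_{l\in O_k(v)}(t_k-t_l)$ divides $g(v)$.

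(b) For $f\in H_{T'}^*(F_i)$ we first construct $\mathrm{ext}_i(f)\in\mathcal H$ whose restriction to $F_j$

* is zero for $j<i$,
* equals $fE_i$ for $j=i$,
* has $t_k$-degree less than $\delta_j$ for $j>i$.

Lemma 2.1(b) gives a class with the first two properties. For $j=i+1,i+2,\dots$ in turn, divide the current restriction to $F_j$ by the monic polynomial $E_j$, with quotient $f_j'$. Then subtract a class that vanishes on the components before $F_j$ and restricts to $f_j'E_j$ on $F_j$. This produces $\mathrm{ext}_i(f)$. The normalization is analogous to that of the stable envelopes of Maulik and Okounkov [MO].

Now let $\nu_k(g)=r\ge0$. Put $f_i=[t_k^{\delta_i+r}]\,g|_{F_i}$ and $g_r=\sum_i\mathrm{ext}_i(f_i)$. Then $\nu_k(g_r)\le0$ and $\nu_k(g-t_k^rg_r)<r$. Repeat until the remainder has $\nu_k<0$. By (a) it is then zero.

For uniqueness, suppose $\sum_{r\le m}t_k^rg_r=0$ with all $\nu_k(g_r)\le0$ and $g_m\ne0$. By (a), the last term has $\nu_k=m$. All the others have $\nu_k<m$, a contradiction. ∎

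The key point is that this expansion respects the bounds in the other variables.

**Lemma 3.3.** *In Lemma 3.2(b), if $l\ne k$ and $\nu_l(g)\le0$, then $\nu_l(g_r)\le0$ for all $r$.*

*Proof.* Suppose that $c=\max_r\nu_l(g_r)>0$. Define
$$f_r(v)=[t_l^{o_l(v)+c}]\,g_r(v),$$
and put $g_{-1}=f_{-1}=0$. Since $\nu_l(g)\le0$, for every $v$ we have
$$\sum_rt_k^rf_r(v)=0,\qquad \deg_{t_k}f_r(v)\le o_k(v).$$
Let $m$ be the largest index for which the function $f_m$ is not identically zero. Comparing coefficients of $t_k^{m+o_k(v)}$ gives
$$\deg_{t_k}f_m(v)\le o_k(v)-1\qquad\text{for all }v.\tag{4}$$
Comparing coefficients of $t_k^{m+o_k(v)-1}$ gives
$$\alpha(v):=[t_k^{o_k(v)-1}]f_m(v)=-[t_k^{o_k(v)}t_l^{o_l(v)+c}]\,g_{m-1}(v)\qquad\text{for all }v.$$
Applying Lemma 2.2(b) to $g_{m-1}$, we obtain
$$\alpha(v)=\alpha(v^{kl})\qquad\text{if }l\in O_k(v).\tag{5}$$
For $j\in O_k(v)\setminus\{l\}$, Lemma 2.2(a) gives $o_l(v)=o_l(v^{kj})$. Taking the coefficient of $t_l^{o_l(v)+c}$ in the congruence (3) for $g_m$ gives
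$$f_m(v)\equiv f_m(v^{kj})\pmod{t_k-t_j}.\tag{6}$$

Choose $v\in F_i^T$ with $f_m(v)\ne0$ and $i$ minimal. By Lemma 2.1(a), $f_m(v^{kj})=0$ for every $j\in O_k(v)$. By (6), $f_m(v)$ is a nonzero multiple of
$$\prod_{j\in O_k(v)\setminus\{l\}}(t_k-t_j).$$
If $l\notin O_k(v)$, this product has degree $o_k(v)$ in $t_k$, contradicting (4).

If $l\in O_k(v)$, the product has degree $o_k(v)-1$. But $f_m(v^{kl})=0$, so $\alpha(v)=0$ by (5). Together with (4) this gives $\deg_{t_k}f_m(v)\le o_k(v)-2$, again a contradiction. ∎

*Proof of Theorem 3.1.* Let $\mathcal H_k=\{g\in\mathcal H:\nu_1(g),\dots,\nu_k(g)\le0\}$, so that $\mathcal H_0=\mathcal H$ and $\mathcal H_n=U$. Multiplication by $t_k$ does not change $\nu_l$ for $l\ne k$. Lemmas 3.2 and 3.3 therefore give
$$\mathcal H_{k-1}=\bigoplus_{r\ge0}t_k^r\mathcal H_k.$$
Hence $\mathcal H=\bigoplus_{b\in\mathbb Z_{\ge0}^n}t^bU$. ∎

## 4. A presentation and a basis

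From now on $R=\mathbb Z$ unless stated otherwise. Let $B(v)=\{b\in\mathbb Z^n:0\le b_k\le o_k(v)\text{ for all }k\}$. The group $H^*(X;\mathbb Z)$ is free, so Theorem 3.1 and Poincaré duality identify it with $U^*=\operatorname{Hom}(U,\mathbb Z)$. For $b\in B(v)$ define $\beta(v,b)\in H^{2N-2|b|}(X;\mathbb Z)$ by
$$\int_X\beta(v,b)\,\bar u=(-1)^{|b|}\,[t^b]u(v)\qquad(u\in U).\tag{7}$$

**Theorem 4.1.** *The classes $\beta(v,b)$ generate $H^*(X;\mathbb Z)$ as an abelian group. A complete set of relations is obtained as follows. For each $v$ and each $k\to l$ at $v$, set $s_k=s_l$ and equate coefficients in*
$$\sum_{b\in B(v)}\beta(v,b)s^b=\sum_{b\in B(v^{kl})}\beta(v^{kl},b)s^b.$$

*Proof.* Consider the finitely generated free abelian groups
$$P=\bigoplus_{v}\mathbb Z\{t^b:b\in B(v)\},\qquad Q=\bigoplus_v\ \bigoplus_{k\to l\text{ at }v}\bigl(\mathbb Z[t]/(t_k-t_l)\bigr)_{\deg\le N}.$$
Define $\rho\colon P\to Q$ by $\rho(g)=\bigl(g(v)-g(v^{kl})\bigr)_{v,k,l}$. By (3), the kernel of $\rho\otimes R$ is $U(X;R)$ when $R$ is $\mathbb Z$ or a field.

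By Theorem 3.1 this kernel has dimension $|X^T|$ over every field. Thus $\rho$ has the same rank over $\mathbb Q$ and over every $\mathbb F_p$. All nonzero entries of its Smith normal form are therefore $1$. So $P=U\oplus P'$, where $\rho$ maps $P'$ isomorphically onto a direct summand of $Q$. It follows that
$$Q^*\xrightarrow{\ \rho^*\ }P^*\longrightarrow U^*\longrightarrow0$$
is exact.

The dual monomial basis of $P^*$ maps to the classes $(-1)^{|b|}\beta(v,b)$. The images of the dual monomial basis of $Q^*$ are the stated relations, up to a sign that is constant within each relation. ∎

**Theorem 4.2.** *Put $b(v)_k=\#\{l>k:k\to l\text{ at }v\}$. The classes $\beta(v,b(v))$, $v\in X^T$, form a $\mathbb Z$-basis of $H^*(X;\mathbb Z)$.*

*Proof.* We claim that, over any field $R$, an element $u\in U(X;R)$ with $[t^{b(v)}]u(v)=0$ for all $v$ is zero. We use induction on $n$. For $n=1$ the variety is finite and the claim is clear.

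Suppose $u\ne0$, and use the notation of Section 3 with $k=1$. By Lemma 3.2(a), some class
$$f=[t_1^{\delta_i}]\,u|_{F_i}\in H^*_{T'}(F_i;R)$$
is nonzero. Take the *largest* such $i$.

We check that $f\in U(F_i;R)$. Let $v\in F_i^T$ and $l\ge2$. We know that $\deg_{t_l}f(v)\le o_l(v)$. This is the required bound unless $l\to1$ at $v$, in which case the required bound is $o_l(v)-1$.

In that case put $v'=v^{l1}$. Then $1\to l$ at $v'$, so $v'$ lies in a later component than $v$ by Lemma 2.1(a). Lemma 2.2(b) with $c=0$ and the maximality of $i$ give
$$[t_l^{o_l(v)}]f(v)=[t_1^{o_1(v')}t_l^{o_l(v')}]\,u(v')=0.$$
Hence $f\in U(F_i;R)$.

For $v\in F_i^T$ we have $b(v)_1=\delta_i$, and $(b(v)_2,\dots,b(v)_n)$ is the corresponding vector for $F_i$. So $f$ satisfies the hypothesis of the claim. By induction $f=0$, a contradiction. This proves the claim.

Since $U$ is a direct summand of $P$, the group $U\otimes\mathbb F_p$ embeds in $U(X;\mathbb F_p)$. So the map
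$$U\to\mathbb Z^{X^T},\qquad u\mapsto\bigl([t^{b(v)}]u(v)\bigr)_v,$$
is injective modulo every prime. Both groups are free of rank $|X^T|$, so it is an isomorphism. Its coordinate functions therefore form a basis of $U^*$. ∎

## 5. Formulas for the generators and their products

The following path sums come from Lagrange interpolation. They are in the spirit of the path formulas of [GZ, GT].

Fix $k$. For $l\in O_k(v)\cup\{k\}$ put
$$L_{v,l}(y)=\prod_{j\in(O_k(v)\cup\{k\})\setminus\{l\}}\frac{y-t_j}{t_l-t_j}.$$
Define a square matrix indexed by $X^T$ by
$$A_k(y;t_1,\dots,t_n)_{v,v'}=\sum L_{v_0,l_0}(y)\,L_{v_1,l_1}(t_{l_0})\cdots L_{v_r,l_r}(t_{l_{r-1}}).$$
The sum is over all paths $v=v_0,\dots,v_r=v'$ with $r\ge0$, where $l_i\in O_k(v_i)$ and $v_{i+1}=v_i^{kl_i}$ for $i<r$, and $l_r=k$. It is finite by Lemma 2.1(a). For $X_h$, such a path moves the value $k$ of a permutation to the right by transpositions along edges.

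With new variables $s=(s_1,\dots,s_n)$, form the matrix product
$$A(s;t)=A_n(s_n;s_1,\dots,s_{n-1},t_n)\cdots A_2(s_2;s_1,t_2,\dots,t_n)\,A_1(s_1;t_1,\dots,t_n).$$

Let $\Lambda=\mathbb Z[t][(t_k-t_l)^{-1}:k<l]$. Expand its elements as iterated Laurent series, using $(t_k-t_l)^{-1}=\sum_{r\ge0}t_l^rt_k^{-r-1}$ for $k<l$. Let $\mathrm{CT}\colon\Lambda\to\mathbb Z$ take the constant term.

**Theorem 5.1.**

*(a) The identity*
$$\mathrm{eu}(v')\,A(s;t)_{v,v'}=\sum_{b\in B(v)}(-s)^b\,\tilde\beta(v,b)(v')$$
*defines classes $\tilde\beta(v,b)\in H_T^*(X;\mathbb Z)$ that lift the $\beta(v,b)$.*

*(b) For every $g\in H_T^*(X;\mathbb Z)$,*
$$\bar g=\sum_{v\in X^T}\ \sum_{b\in B(v)}\mathrm{CT}\!\left(\frac{(-t)^b\,g(v)}{\mathrm{eu}(v)}\right)\beta(v,b).$$
*Taking $g$ to be a product of two classes from (a) expresses the cup product of two generators in the generators.*

*Proof.* Let $U^\vee\subset\mathcal H$ be defined like $U$, with $o_k(v)$ replaced by $o_k^\vee(v)=\#\{l:l\to k\text{ at }v\}$. Inverting the $T$-action reverses all arrows and does not change the congruences (3). So Theorem 3.1 also gives $\mathcal H=\mathbb Z[t]\otimes U^\vee$. Let $\tilde\beta(v,b)$ be the lift of $\beta(v,b)$ in $U^\vee$, and put
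$$K_v(s)=\sum_{b\in B(v)}(-s)^b\tilde\beta(v,b).$$

For $u\in U$ and $u'\in U^\vee$, the localization formula [AB] gives
$$\int_Xu'u=\sum_{v'}\frac{u'(v')u(v')}{\mathrm{eu}(v')}\in\mathbb Z[t].$$
Each summand has degree at most zero in each $t_k$, because $\deg_{t_k}\mathrm{eu}(v')=o_k(v')+o^\vee_k(v')$. The integral is therefore constant, and so equals the ordinary intersection number. By (7),
$$\sum_{v'}\frac{K_v(s)(v')}{\mathrm{eu}(v')}\,u(v')=u(v)|_{t=s}\qquad(u\in U).\tag{8}$$

On the other hand, $u(v)|_{t_k=y}$ has degree at most $o_k(v)$ in $y$. Interpolating at $y=t_k$ and at $y=t_l$ for $l\in O_k(v)$, and using (3), we get
$$u(v)|_{t_k=y}=L_{v,k}(y)\,u(v)+\sum_{l\in O_k(v)}L_{v,l}(y)\,u(v^{kl})|_{t_k=t_l}.$$
Iterating gives $u(v)|_{t_k=y}=\sum_{v'}A_k(y;t)_{v,v'}u(v')$. Replacing $t_1,\dots,t_n$ by $s_1,\dots,s_n$ one at a time then gives
$$u(v)|_{t=s}=\sum_{v'}A(s;t)_{v,v'}\,u(v').$$
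By Theorem 3.1, $U$ spans $\mathbb Q(t)^{X^T}$ over $\mathbb Q(t)$. Comparison with (8) proves (a).

Setting $s=t$ in (8) shows that $K_v(t)$ has value $\mathrm{eu}(v)$ at $v$ and zero elsewhere. It is thus the equivariant class of the point $v$. Hence
$$g=\sum_v\frac{g(v)}{\mathrm{eu}(v)}K_v(t)=\sum_{v,b}\frac{(-t)^bg(v)}{\mathrm{eu}(v)}\otimes\tilde\beta(v,b)$$
in $\Lambda\otimes U^\vee$, which embeds in $\Lambda^{X^T}$. Apply $\mathrm{CT}\otimes1$. On $\mathbb Z[t]\otimes U^\vee=\mathcal H$ this map is reduction modulo $(t)$, which proves (b). ∎

The proof also characterizes the generators: $K_v(s)$ is the unique element of $U^\vee[s]$ that specializes at $s=t$ to the class of the point $v$.

## 6. Hessenberg varieties

The tangent weights of $X_h$ at $w$ are $t_{w(i)}-t_{w(j)}$ for $j<i\le h(j)$. The corresponding line joins $w$ to $w\cdot(i\,j)$ [DPS, Tym]. So $X_h$ is of type A, and $o_{w(j)}(w)=d_j$.

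*Proof of Theorem A.* We have $U(X_h;\mathbb Z)=U_h$. Apply Theorem 3.1. ∎

*Proof of Theorem B and Corollary C.* Comparing (2) and (7) gives $\gamma(w,a)=\beta(w,b)$, where $b_{w(j)}=d_j-a_j$. Under this substitution, the relations of Theorem 4.1 for the arrow $w(j)\to w(i)$ are the relations for the $\{i,j\}$-strings. Also, $b(w)$ corresponds to $a(w)$. This proves parts 1 and 3 of Theorem B.

The Euler class $\prod_{j<i\le h(j)}(x_i-x_j)$ is invariant under the dot action. By the localization formula, so is the intersection pairing on $H^*(X_h;\mathbb Z)$. Since $(\sigma^{-1}G)_w=G_{\sigma w}$, formula (2) gives $\sigma\cdot\gamma(w,a)=\gamma(\sigma w,a)$.

The invariant elements of $U_h$ are the constant families, which have basis $z^a$, $a\in B$. This proves Corollary C(1). In particular, $H^{2m}(X_h;\mathbb Q)$ contains the trivial representation $|B_m|$ times. A cyclic module contains it at most once, so at least $|B_m|$ module generators are needed. This completes Theorem B(2).

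Finally, $a\mapsto d-a$ takes $\{i,j\}$-strings in $B_m$ bijectively to $\{i,j\}$-strings in $B_{N-m}$. So Corollary C(2) follows from Theorem B. ∎

**The flag variety.** Let $h=(n,\dots,n)$. The polynomial $\prod_{j<i}(x_i-s_{w(j)})$ has coefficients in $U^\vee$ and specializes to the class of $w$. So it equals $K_w(s)$, and
$$\gamma(w,a)=\prod_je_{a_j}(x_{j+1},\dots,x_n).$$
Our generators therefore generalize the standard elementary monomials.

**Recovering the theorem of Ayzenberg, Masuda and Sato.** Suppose $h(j)>j$ for all $j<n$, and put $h(0)=1$. For each $1\le j\le n-2$ with $h(j)=j+1$, [AMS] uses the following families.

* If $h(j-1)=j$: for $|A|=j$, the family $\tau_A$ is $z_j-z_{j+1}$ when $w([j])=A$, and zero otherwise.
* If $h(j-1)=j+1$: for $k\in[n]$, the family $y_{j,k}$ is $z_{w^{-1}(k)}-z_{j+1}$ when $w^{-1}(k)\le j$, and zero otherwise.

After eliminating $x_n$, their theorem says that these classes and $x_1,\dots,x_{n-1}$ generate $H^2(X_h;\mathbb Z)$, subject only to
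$$\sum_{|A|=j}\tau_A=x_j-x_{j+1},\qquad \sum_ky_{j,k}=x_1+\dots+x_j-jx_{j+1}.\tag{9}$$
All these families lie in $U_h$. We deduce their theorem from Theorem A.

Let $G_w=\sum_ic_i(w)z_i$ lie in $U_h$, so $c_n=0$. Condition (1) says that the transposition of an edge $\{i,i'\}$ preserves $c_i+c_{i'}$ and each of the other coefficients. Suppose some coefficient is nonconstant, and let $c_{j+1}$ be the last such. Then $j\le n-2$, and $c_{j+1}$ is preserved by every edge except possibly those joining $j+1$ to a smaller index.

The edges that preserve $c_{j+1}$ cannot connect $[n]$. Hence $j\ge1$ and $h(j)=j+1$, and $c_{j+1}(w)=\phi(w([j]))$ for some function $\phi$. There are two cases.

* If $h(j-1)=j$, adding $\sum_A\phi(A)\tau_A$ makes $c_{j+1}$ zero.
* If $h(j-1)=j+1$, the edges avoiding $j$ connect $[n]\setminus\{j\}$, so $c_j(w)=\alpha_{w(j)}$ for some integers $\alpha_k$. The edge $\{j,j+1\}$ shows that $\phi(A)+\sum_{k\in A}\alpha_k$ is constant. Subtracting $\sum_k\alpha_ky_{j,k}$ makes $c_{j+1}$ constant.

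Neither step changes later coefficients, so generation follows by descending induction.

Now take a vanishing combination of the generators. Suppose that for some $j$ the coefficients of the $\tau_A$, or of the $y_{j,k}$, are not all equal, and take the largest such $j$. Then $c_{j+1}$ is nonconstant, which is impossible. So (9) reduces the combination to one in $x_1,\dots,x_{n-1}$, and these are independent.

## 7. Proof of Theorem D

Call a triple $(h_0,h_1,h_2)$ of Hessenberg functions *modular* if there are distinct $i,j,k\in[n]$ such that $\{i,j\}\in E(h_0)$, the transposition $(i\,j)$ preserves $E(h_0)$, and
$$E(h_1)=E(h_0)\sqcup\{\{i,k\}\},\qquad E(h_2)=E(h_1)\sqcup\{\{j,k\}\}.$$
We use the following theorem of Abreu and Nigro [AN], whose triples are all of this form. *A $\mathbb Q(q)$-valued function $F$ on Hessenberg functions on $[n]$ that satisfies*
$$(1+q)F(h_1)=F(h_2)+qF(h_0)\tag{10}$$
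*for all modular triples is determined by its values on those $h$ whose graph is a disjoint union of complete graphs.*

Let $\mathcal K$ be the split Grothendieck group of $\mathbb Z_p[\mathfrak S_n]$-lattices. By the Krull–Schmidt theorem, $\mathcal K$ is free on the indecomposable lattices, and lattices with the same class are isomorphic. Put
$$F(h)=\sum_mq^m\,[H^{2m}(X_h;\mathbb Z_p)]\in\mathcal K[q].$$

We first prove (10) for this $F$. We use Guay-Paquet's divided difference method [GP2] and check that it works over $\mathbb Z$.

Write $\mathcal M_r=H_T^*(X_{h_r};\mathbb Z)$, viewed as maps $\mathfrak S_n\to\mathbb Z[t]$, so that $\mathcal M_2\subset\mathcal M_1\subset\mathcal M_0$. Define $(\theta g)(w)=g(w\cdot(i\,j))$. This involution is $\mathbb Z[t]$-linear and commutes with the dot action. It permutes the edge congruences as $(i\,j)$ permutes pairs. Hence it preserves $\mathcal M_0$ and $\mathcal M_2$, and the $\theta$-fixed elements of $\mathcal M_1$ are exactly $\mathcal M_2^\theta$.

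For $r\in\{0,2\}$ and $g\in\mathcal M_r$, put
$$\partial g=\frac{g-\theta g}{x_i-x_j}.$$
It has polynomial values because $\{i,j\}$ is an edge. It is $\theta$-fixed, so it satisfies the congruences for that edge. For any other edge congruence, $x_i-x_j$ has the same nonzero value at both ends modulo the relevant prime, and can be cancelled. Thus $\partial g\in\mathcal M_r^\theta$.

Let $y=x_i-x_k$. This is a dot-invariant non-zero-divisor with $\partial y=1$ and $y\mathcal M_0\subset\mathcal M_1$. The formula $g=(g-y\,\partial g)+y\,\partial g$ is the unique way to write $g=g'+yg''$ with $g'$ and $g''$ fixed by $\theta$. It gives $\mathbb Z[t]$-linear, $\mathfrak S_n$-equivariant decompositions
$$\mathcal M_0=\mathcal M_0^\theta\oplus y\mathcal M_0^\theta,\qquad \mathcal M_1=\mathcal M_2^\theta\oplus y\mathcal M_0^\theta,\qquad \mathcal M_2=\mathcal M_2^\theta\oplus y\mathcal M_2^\theta.$$
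Reduce modulo $(t)$ and tensor with $\mathbb Z_p$. If $D_r\in\mathcal K[q]$ is the class obtained from $\mathcal M_r^\theta$, then
$$F(h_0)=(1+q)D_0,\qquad F(h_1)=D_2+qD_0,\qquad F(h_2)=(1+q)D_2.$$
This proves (10).

Let $\pi\colon\mathcal K\to\mathcal K$ be the additive map that sends a lattice with character $\sum_\lambda c_\lambda[M^\lambda_{\mathbb C}]$ to $\sum_\lambda c_\lambda[M^\lambda_{\mathbb Z_p}]$. Then $\pi F$ also satisfies (10).

Suppose the graph of $h$ is a disjoint union of complete graphs of sizes $\mu_1,\mu_2,\dots$. Consider the families that satisfy the degree bounds and are constant on each coset $w\mathfrak S_\mu$. They form a saturated subgroup of $U_h$ of rank $[\mathfrak S_n:\mathfrak S_\mu]\prod_i\mu_i!=n!$. By Theorem A this subgroup is all of $U_h$. So each $H^{2m}(X_h;\mathbb Z)$ is a sum of copies of $M^\mu_{\mathbb Z}$, and $F(h)=\pi F(h)$.

Apply the theorem of Abreu and Nigro to each coordinate of $F-\pi F$ in the basis of indecomposables. It gives $F=\pi F$ for all $h$. The coefficient of $q^m$ is Theorem D. ∎
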